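\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,thm-restate,enumerate}
\usepackage{hyperref,cleveref}
\usepackage{fullpage}

\DeclareMathOperator*{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Approximate Polymorphisms of Predicates: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Functions $f_1,\dots,f_m\colon \{0,1\}^n \to \{0,1\}$ form a generalized polymorphism of $P \subseteq \{0,1\}^m$ if applying them to the rows of any $m \times n$ matrix with columns in $P$ produces a point of $P$. Alekseev and Filmus proved that functions which do this for most matrices, with columns drawn independently from any full support distribution on $P$, are close to functions which do it for all matrices.

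We give a short and self-contained proof of their theorem. It does without the three external results on which the original proof rests:
\begin{itemize}
\item the It Ain't Over Till It's Over theorem, and with it the invariance principle;
\item reverse hypercontractivity;
\item the agreement theorem of Dinur, Filmus and Harsha.
\end{itemize}
The key observation is that a minimal non-full projection of $P$ is either a parity or flexible in \emph{every} coordinate. Each of the two cases is handled by a direct argument, and a single rounding rule then corrects all of the functions.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Blum, Luby and Rubinfeld~\cite{BLR} showed that a Boolean function which satisfies $f(x) \oplus f(y) = f(x \oplus y)$ for most $x,y$ is close to one which satisfies this identity for all $x,y$. The identity says that $f$ preserves the predicate $\{(a,b,a \oplus b) : a,b \in \{0,1\}\}$. Chase et al.~\cite{CFMMS} asked whether every Boolean predicate is stable in a similar sense.

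\begin{definition}[Generalized polymorphism]
Let $P \subseteq \{0,1\}^m$. We view $X \in P^n$ as a matrix with columns $X_1,\dots,X_n \in P$ and rows $x^{(1)},\dots,x^{(m)} \in \{0,1\}^n$. For a tuple $f = (f_1,\dots,f_m)$ of functions $\{0,1\}^n \to \{0,1\}$, write
\[
 f(X) = (f_1(x^{(1)}),\dots,f_m(x^{(m)})).
\]
We call $f$ a \emph{generalized polymorphism} of $P$ if $f(X) \in P$ for all $X \in P^n$. For a distribution $\mu$ on $P$, we call $f$ a \emph{$(\mu,\delta)$-approximate generalized polymorphism} of $P$ if $\Pr_{X \sim \mu^n}[f(X) \notin P] \leq \delta$.
\end{definition}

Alekseev and Filmus~\cite{AF} answered the question with the following theorem.

\begin{restatable}[Main]{theorem}{thmmain} \label{thm:main}
Given a non-empty $P \subseteq \{0,1\}^m$, a full support distribution $\mu$ on $P$, and $\epsilon > 0$, there is $\delta > 0$, independent of $n$, with the following property.

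For every $(\mu,\delta)$-approximate generalized polymorphism $f$ of $P$ there is a generalized polymorphism $g$ of $P$ with $\Pr_{X \sim \mu^n}[g_j(x^{(j)}) \neq f_j(x^{(j)})] \leq \epsilon$ for each $j \in [m]$.
\end{restatable}

Their proof quotes It Ain't Over Till It's Over~\cite{MOO}, reverse hypercontractivity~\cite{MOS}, and an agreement theorem~\cite{DFH}. It then proves a counting lemma by double induction, analyzes the rounding separately for two types of coordinates, and builds a junta adapted to the affine relations of $P$.

We give a proof which needs none of these steps, and which assumes only textbook calculus, linear algebra and probability. As in~\cite{AF}, the dependence of $\delta$ on $\epsilon$ is of tower type.

\paragraph{Notation}
Throughout, $\mu$ has full support on $P$, and $\lambda = \min_{w \in P} \mu(w)$. We put $p_j = \Pr_{w \sim \mu}[w_j = 1]$, so that row $j$ of $X \sim \mu^n$ has the $p_j$-biased product distribution $\mu_{p_j}$. Probabilities and expectations involving a single function with index $j$ refer to this distribution. The projections of $P$ and $\mu$ to $S \subseteq [m]$ are $P|_S$ and $\mu|_S$. If $f$ is a $(\mu,\delta)$-approximate generalized polymorphism of $P$ then $(f_j)_{j \in S}$ is a $(\mu|_S,\delta)$-approximate generalized polymorphism of $P|_S$. A function is \emph{affine} if it is an XOR of some of its variables and a constant.

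\subsection{Other results} \label{sec:other}

Along the way we give short proofs of two known results, each concerning a special kind of predicate.

\begin{definition}[Types of predicates]
A predicate $P \subseteq \{0,1\}^m$ is \emph{full} if $P = \{0,1\}^m$. It is a \emph{parity} if $P = \{w : w_1 \oplus \cdots \oplus w_m = c\}$ for some $c$. It is \emph{flexible} if for every $j \in [m]$ it contains two points which differ only in coordinate $j$. In particular, full predicates are flexible.
\end{definition}

\begin{definition}[Resilience]
A function $\phi\colon \{0,1\}^n \to \{0,1\}$ is \emph{$r$-resilient} if $|\Ex[\phi|_{L \gets v}] - \Ex[\phi]| \leq 1/r$ for all $L \subseteq [n]$ of size at most $r$ and all $v \in \{0,1\}^L$.
\end{definition}

Resilience becomes stronger as $r$ grows. The first result states that over a flexible predicate, resilient functions attain every combination of their popular values, whether or not it lies in $P$.

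\begin{restatable}[Hitting]{theorem}{thmhitting} \label{thm:hitting}
Let $P$ be flexible. For every $\epsilon > 0$ there are $r \in \mathbb{N}$ and $\eta > 0$, independent of $n$, with the following property.

If $\phi_1,\dots,\phi_m\colon \{0,1\}^n \to \{0,1\}$ are $r$-resilient and $w \in \{0,1\}^m$ satisfies $\Pr[\phi_j = w_j] \geq \epsilon$ for all $j$, then $\Pr_{X \sim \mu^n}[\phi(X) = w] \geq \eta$.
\end{restatable}

The second result is linearity testing for an arbitrary full support distribution.

\begin{restatable}[Linearity testing]{theorem}{thmblr} \label{thm:blr}
Let $P$ be a parity on $m \geq 3$ coordinates, and let $C = 16 \lceil 1/\lambda \rceil^2$.

If $f$ is a $(\mu,\delta)$-approximate generalized polymorphism of $P$ then for each $j$ there is an affine function $g_j$ with $\Pr[g_j \neq f_j] \leq C\delta$.
\end{restatable}

\subsection{Related work} \label{sec:related}

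\paragraph{Approximate polymorphisms}
Special cases of \Cref{thm:main} include quantitative versions of Arrow's theorem~\cite{Kalai,Mossel12}, a removal lemma for intersecting families~\cite{FR}, AND testing~\cite{FLMM}, and the case of functional predicates~\cite{CFMMS}. The only earlier proof of the general theorem that we know of is the one in~\cite{AF}.

We keep several of its ideas: the plan of regularity, counting and rounding; the notion of flexibility, and the splitting of $\mu$ that it allows; making the functions involved in parities affine at the outset; and deleting constant and duplicate coordinates. Our \Cref{lem:dichotomy} strengthens an observation of~\cite{AF}, which produces one flexible coordinate. Knowing that all coordinates are flexible is what lets us drop the double induction.

\paragraph{Hitting}
\Cref{thm:hitting} is a special case of results of H\k{a}z\l{}a, Holenstein and Mossel~\cite{HHM} and of Mossel~\cite{Mossel20}, which rely on the invariance principle. Our proof follows the method of De, Mossel and Neeman~\cite{DMN}, who proved Majority is Stablest by a second-order Taylor expansion in each coordinate. Since any positive lower bound will do, we can replace their Gaussian function by a monomial, of the kind familiar from reverse hypercontractivity.

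\paragraph{Linearity testing}
\Cref{thm:blr} was proved in~\cite{AF}, with an unspecified constant, by reducing to the uniform distribution and applying an agreement theorem. We reduce instead to the diamond test of Dinur and Golubev~\cite{DG}, which was analyzed in~\cite{WYZ,BKLM}. In $\pm 1$ notation this is the quantum product test of Harrow and Montanaro~\cite{HM}, and our analysis of it is a version of the induction of Soleimanifar and Wright~\cite{SW}; see~\cite{BJW} for an optimal analysis. We claim no novelty for \Cref{lem:diamond}.

\paragraph{Regularity}
Our regularity lemma combines the decision tree argument of~\cite{Jones,Mossel20} with the use of representative subcells, which comes from the induced removal lemma of Alon, Fischer, Krivelevich and Szegedy~\cite{AFKS}.

\subsection*{Paper organization}

\Cref{sec:outline} explains how the pieces fit together. \Cref{sec:flexible} proves \Cref{thm:hitting}, and \Cref{sec:main} proves \Cref{thm:main}. The two remaining ingredients, \Cref{thm:blr} and the regularity lemma, are proved in \Cref{sec:linearity,sec:regularity}. \Cref{sec:open} lists some open questions.

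\section{Proof outline} \label{sec:outline}

\subsection{Flexible case}

Suppose first that $P$ is flexible, and that $f$ is an approximate generalized polymorphism consisting of resilient functions. Call a value \emph{rare} for $f_j$ if $f_j$ attains it with probability less than $\epsilon$. By \Cref{thm:hitting}, every combination of non-rare values occurs with probability at least $\eta$, and so lies in $P$ when $\delta < \eta$. Flipping all rare outputs therefore yields a generalized polymorphism.

For arbitrary functions, we split $\{0,1\}^n$ into \emph{cells} according to the values of a bounded set $J$ of variables. We give each cell a \emph{representative}, obtained by fixing some further columns to values in $P$. The regularity lemma guarantees that \emph{all} representatives are resilient, and that \emph{most} of them have nearly the same mean as their cell. On each cell we flip the outputs which are rare for its representative. The first guarantee makes the result a generalized polymorphism, and the second one makes it close to $f$.

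\subsection{General case}

For a general predicate we use the same rounding rule. To analyze it, we look at the minimal constraints of $P$.

\begin{definition}[Circuit]
A \emph{circuit} of $P$ is an inclusion-minimal set $S \subseteq [m]$ such that $P|_S$ is not full. It is a \emph{parity circuit} if $P|_S$ is a parity.
\end{definition}

\begin{example}
The predicate $\{(a,b,a \land b) : a,b \in \{0,1\}\}$ is not flexible, but its projections to its circuits $\{1,3\}$ and $\{2,3\}$ are. The circuits of $\{(1,0,0),(0,1,0),(0,0,1)\}$ are the three pairs. This predicate satisfies an affine relation, yet it has no parity circuit.
\end{example}

The projection to a circuit is always a parity or flexible. We use this to show that a combination of non-rare values lies in $P$ as long as it satisfies the parity circuits. Linearity testing lets us satisfy the parity circuits in advance, by making the functions involved affine. Finally, it turns out that rounding never changes an affine function, so these circuits stay satisfied.

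\section{Flexible case} \label{sec:flexible}

This section is devoted to the hitting theorem.

\thmhitting*

We need Bonami's lemma~\cite{Bonami}, and include the standard proof (compare~\cite[Chapter 9]{ODonnell}).

\begin{lemma}[Bonami] \label{lem:bonami}
Let $\xi_1,\dots,\xi_n$ be independent, with mean $0$, variance $1$, and $|\xi_i| \leq b$. Every multilinear polynomial $F(\xi)$ of degree at most $d$ satisfies $\|F\|_4^2 \leq (4b)^d \|F\|_2^2$.
\end{lemma}
\begin{proof}
Note that $b \geq 1$. We induct on $n$, the case of constant $F$ being trivial. Write $F = G + \xi_n H$, where $G,H$ do not involve $\xi_n$ and $\deg H \leq d-1$. Put $g = \|G\|_4$ and $h = \|H\|_4$. Expanding and using H\"older's inequality,
\[
 \Ex[F^4] \leq g^4 + 6g^2h^2 + 4bgh^3 + b^2h^4 \leq g^4 + 8g^2h^2 + 3b^2h^4 \leq (g^2 + 4bh^2)^2.
\]
By induction, $g^2 + 4bh^2 \leq (4b)^d (\|G\|_2^2 + \|H\|_2^2) = (4b)^d \|F\|_2^2$.
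\end{proof}

\begin{proof}[Proof of \Cref{thm:hitting}]
Replacing $\phi_j$ by $1-\phi_j$ where necessary, we may assume that $w = (1,\dots,1)$. Our task is then to bound $\Ex[\prod_j \phi_j(x^{(j)})]$ from below. Extend each $\phi_j$ to a multilinear function $[0,1]^n \to [0,1]$.

\paragraph{Step 1: reducing the variance}
For each $j$, choose $v^{j,0},v^{j,1} \in P$ which differ only in coordinate $j$, where they equal $0$ and $1$ respectively. Let $q = \lambda/(2m)$. Form a distribution $\nu$ on $[0,1]^m$ from $\mu$ by moving, for each $j$, mass $q(1-p_j)$ from $v^{j,0}$ and mass $qp_j$ from $v^{j,1}$ to the point $(1-p_j)v^{j,0} + p_j v^{j,1}$.

These moves preserve the expectation of every multilinear function on $[0,1]^m$. Hence if $Y \sim \nu^n$ has rows $y^{(j)}$, then switching one column at a time gives
\begin{equation} \label{eq:switch}
 \Ex\Bigl[\prod_j \phi_j(x^{(j)})\Bigr] = \Ex\Bigl[\prod_j \phi_j(y^{(j)})\Bigr].
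\end{equation}
Under $\nu$, coordinate $j$ has mean $p_j$ and variance $(1-q)p_j(1-p_j)$. The support of $\nu$ still contains the flexible predicate $P$, so no non-zero linear form is constant on it. Thus the covariance matrix of $\nu$ is positive definite. Fix $k \in \mathbb{N}$ such that its eigenvalues are at least $1/k$.

\paragraph{Step 2: revealing the columns}
Let $\Psi(a) = \prod_j a_j^k$ for $a \in [0,1]^m$. For $0 \leq i \leq n$, define $a_i \in [0,1]^m$ and its increments by
\[
 a_{i,j} = \phi_j(y^{(j)}_1,\dots,y^{(j)}_i,p_j,\dots,p_j), \qquad \Delta_{i,j} = a_{i,j} - a_{i-1,j}.
\]
We claim that for a constant $A = A(k,m)$,
\begin{equation} \label{eq:step}
 \Ex[\Psi(a_i)] \geq \Ex[\Psi(a_{i-1})] - A \sum_j \Ex[|\Delta_{i,j}|^3].
\end{equation}
Condition on the first $i-1$ columns. If $\Psi(a_{i-1}) = 0$ then there is nothing to prove. Otherwise, multilinearity gives $a_{i,j} = a_{i-1,j}(1 + t_j \xi_j)$, where $\xi_j = y^{(j)}_i - p_j$ and the $t_j$ are constants. The third derivatives of $\Psi$ are bounded on $[0,1]^m$, so by Taylor's theorem,
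\[
 \Psi(a_i) \geq \Psi(a_{i-1}) \biggl(1 + k \sum_j t_j \xi_j + \frac{k^2}{2} \Bigl(\sum_j t_j \xi_j\Bigr)^2 - \frac{k}{2} \sum_j t_j^2 \xi_j^2\biggr) - A \sum_j |\Delta_{i,j}|^3.
\]
The linear term has mean zero. The two quadratic terms together have non-negative mean, because $k \Ex[(\sum_j t_j \xi_j)^2] \geq \sum_j t_j^2$ and $|\xi_j| \leq 1$. This proves \eqref{eq:step}.

\paragraph{Step 3: bounding the error}
Let $\eta = \frac12 (\epsilon/2)^{km}$, and let $d \in \mathbb{N}$ and $\tau > 0$ be parameters to be chosen below. Consider the Fourier expansions
\[
 \phi_j(y) = \sum_{S \subseteq [n]} \hat\phi_j(S) \prod_{i \in S} \frac{y_i - p_j}{\sqrt{p_j(1-p_j)}}, \qquad \text{where } \sum_S \hat\phi_j(S)^2 \leq 1.
\]
Call $i$ \emph{influential} if $\sum_{S \ni i,\, |S| \leq d} \hat\phi_j(S)^2 > \tau$ for some $j$. The number $\ell$ of influential indices is at most $md/\tau$. Step~2 works for any order of the columns, so we may assume that these indices are $1,\dots,\ell$.

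Fix $j$. The increment $\Delta_{i,j}$ is the part of the expansion of $\phi_j(y^{(j)})$ with $\max S = i$. Split it as $L_i + H_i$, where $L_i$ consists of the terms with $|S| \leq d$. Under $\nu^n$ the products in the expansion are orthogonal, with squared norms $(1-q)^{|S|}$. Therefore
\[
 \sum_i \|H_i\|_2^2 \leq (1-q)^d, \qquad \sum_i \|L_i\|_2^2 \leq 1, \qquad \|L_i\|_2^2 \leq \tau \text{ for } i > \ell.
\]
By Cauchy--Schwarz and \Cref{lem:bonami}, there is $B$, depending only on $\mu$, such that for $i > \ell$,
\[
 \Ex[|L_i|^3] \leq \|L_i\|_2 \|L_i\|_4^2 \leq B^d \sqrt{\tau} \, \|L_i\|_2^2.
\]
Since $|\Delta_{i,j}| \leq 1$ and $|\Delta_{i,j}| \leq 2\max(|L_i|,|H_i|)$, we have $|\Delta_{i,j}|^3 \leq 8|L_i|^3 + 4H_i^2$. Summing over $i > \ell$ and over $j$,
\begin{equation} \label{eq:error}
 A \sum_j \sum_{i > \ell} \Ex[|\Delta_{i,j}|^3] \leq Am \bigl(8B^d \sqrt{\tau} + 4(1-q)^d\bigr) \leq \eta,
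\end{equation}
where the last inequality holds if we first take $d$ large and then take $\tau$ small.

Now choose $r \geq \max(md/\tau, 2/\epsilon)$. Each $a_{\ell,j}$ is a convex combination of the numbers $\Ex[\phi_j|_{[\ell] \gets v}]$, so resilience gives $a_{\ell,j} \geq \epsilon - 1/r \geq \epsilon/2$. Hence $\Psi(a_\ell) \geq 2\eta$ always. By \eqref{eq:switch}, \eqref{eq:step} and \eqref{eq:error},
\[
 \Ex\Bigl[\prod_j \phi_j(x^{(j)})\Bigr] = \Ex\Bigl[\prod_j a_{n,j}\Bigr] \geq \Ex[\Psi(a_n)] \geq \Ex[\Psi(a_\ell)] - \eta \geq \eta. \qedhere
\]
\end{proof}

\section{Main theorem} \label{sec:main}

We turn to the main theorem.

\thmmain*

Besides \Cref{thm:hitting,thm:blr}, we use the following lemma, whose proof is in \Cref{sec:regularity}.

\begin{restatable}[Regularity]{lemma}{lemregularity} \label{lem:regularity}
Suppose that $P$ has no constant coordinate. For every $r \in \mathbb{N}$ and $\epsilon > 0$ there is $M$, independent of $n$, with the following property.

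For all $f_1,\dots,f_m\colon \{0,1\}^n \to \{0,1\}$ there are disjoint $J,K \subseteq [n]$ with $|J| + |K| \leq M$, and a matrix $Z \in P^K$ with rows $z^{(j)}$, such that the \emph{representatives}
\[
 \phi_{j,u} = f_j|_{J \gets u,\, K \gets z^{(j)}} \qquad (j \in [m],\ u \in \{0,1\}^J)
\]
satisfy:
\begin{enumerate}[(a)]
\item Every $\phi_{j,u}$ is $r$-resilient.
\item For every $j$, we have $\Ex_{u \sim \mu_{p_j}} \bigl|\Ex[\phi_{j,u}] - \Ex[f_j|_{J \gets u}]\bigr| \leq \epsilon$.
\end{enumerate}
\end{restatable}

\subsection{Counting lemma} \label{sec:counting}

\begin{lemma}[Dichotomy] \label{lem:dichotomy}
If $S$ is a circuit of $P$ then $P|_S$ is either a parity or flexible.
\end{lemma}
\begin{proof}
By the minimality of $S$, every edge of the cube $\{0,1\}^S$ has an endpoint in $P|_S$. The $2^{|S|-1}$ edges in any one direction partition the cube. So if $P|_S$ has more than $2^{|S|-1}$ points, then it contains an edge in every direction, and is flexible. Otherwise it contains exactly one endpoint of every edge, and is a parity.
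\end{proof}

\begin{lemma}[Counting] \label{lem:counting}
For every $\epsilon \in (0,1)$ there are $r \in \mathbb{N}$ and $\gamma > 0$, independent of $n$, with the following property.

Let $\phi$ be a $(\mu,\gamma)$-approximate generalized polymorphism of $P$ consisting of $r$-resilient functions. Suppose that $w \in \{0,1\}^m$ satisfies $\Pr[\phi_j = w_j] \geq \epsilon$ for all $j$, and $w|_S \in P|_S$ for all parity circuits $S$. Then $w \in P$.
\end{lemma}
\begin{proof}
Let $\epsilon_0 = \epsilon$. For $s = 0,\dots,m$, choose $r_s$ and $\eta_s \leq \epsilon_s$ such that \Cref{thm:hitting} holds with the parameters $\epsilon_s,r_s,\eta_s$ for all flexible projections of $P$, and put $\epsilon_{s+1} = \eta_s/(m+2)$. We take $r = \max_s r_s$ and $\gamma = \epsilon_{m+1}$.

One of the $m+1$ disjoint intervals $[\epsilon_{s+1},\epsilon_s)$ contains none of the $m$ numbers $\Pr[\phi_j \neq w_j]$. Fix such an $s$, and let $N = \{j : \Pr[\phi_j \neq w_j] \geq \epsilon_s\}$. For $j \in N$, both values of $\phi_j$ have probability at least $\epsilon_s$. Hence by \Cref{thm:hitting},
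\begin{equation} \label{eq:hit}
 \text{if $S \subseteq N$ and $P|_S$ is flexible, then $\Pr[\phi(X)|_S = \alpha] \geq \eta_s$ for all $\alpha \in \{0,1\}^S$.}
\end{equation}
As $\eta_s > \gamma$, any such $P|_S$ is full. By \Cref{lem:dichotomy}, every circuit contained in $N$ is therefore a parity circuit.

Let $I \subseteq N$ be a maximal set, possibly empty, for which $P|_I$ is full. By \eqref{eq:hit}, $\phi(X)$ agrees with $w$ on $I$ with probability at least $\eta_s$. The probability that $\phi(X) \notin P$, or that $\phi(X)$ disagrees with $w$ outside $N$, is at most $\gamma + m\epsilon_{s+1} < \eta_s$. So some $v \in P$ agrees with $w$ both on $I$ and outside $N$.

Now let $j \in N \setminus I$. By maximality, $I \cup \{j\}$ contains a circuit $S$, and $j \in S$ since $P|_I$ is full. The parity $P|_S$ contains both $v|_S$ and $w|_S$, which agree outside $j$, so $v_j = w_j$. Thus $w = v \in P$.
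\end{proof}

\subsection{Rounding} \label{sec:rounding}

We use the following observation twice. If $h_1(X_1) \oplus \cdots \oplus h_n(X_n)$ is not constant on $P^n$, then under $\mu^n$ it attains each value with probability at least $\lambda$. Indeed, some $h_i$ is not constant, and we can condition on all columns other than $X_i$.

\begin{proof}[Proof of \Cref{thm:main} when all parity circuits have size at least $3$]
In this case no coordinate is constant, so $\lambda \leq 1/2$. We may assume that $\epsilon < \lambda$, and it suffices to achieve distance $3\epsilon$.

Take $r,\gamma$ from \Cref{lem:counting}, and then $M$ from \Cref{lem:regularity}. Let $C$ be large enough for \Cref{thm:blr} to hold for $P|_S$ and $\mu|_S$ for every parity circuit $S$. Put
\[
 \delta' = \min(\epsilon, \lambda^M \gamma), \qquad \delta = \delta'/(1 + mC).
\]

\paragraph{Satisfying the parity circuits}
For each $j$ which lies in a parity circuit, use \Cref{thm:blr} to replace $f_j$ by an affine function at distance at most $C\delta \leq \epsilon$. The new tuple, which we still call $f$, is a $(\mu,\delta')$-approximate generalized polymorphism. For a parity circuit $S$, the bit $\bigoplus_{j \in S} f_j(x^{(j)})$ is an XOR of functions of single columns, and it takes the wrong value with probability at most $\delta' < \lambda$. By the observation, it never does:
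\begin{equation} \label{eq:parities}
 f(X)|_S \in P|_S \quad \text{for all parity circuits $S$ and all $X \in P^n$.}
\end{equation}

\paragraph{Defining $g$}
Apply \Cref{lem:regularity} to $f$. For $x \in \{0,1\}^n$ and $u = x|_J$, let
\[
 g_j(x) =
 \begin{cases}
  f_j(x) & \text{if $\phi_{j,u}$ attains the value $f_j(x)$ with probability at least $\epsilon$}, \\
  1 - f_j(x) & \text{otherwise}.
 \end{cases}
\]
Since $\epsilon < 1/2$, at most one value is flipped for each $u$, and $\phi_{j,u}$ always attains the value $g_j(x)$ with probability at least $\epsilon$. A flipped value has probability at most $\epsilon + |\Ex[\phi_{j,u}] - \Ex[f_j|_{J \gets u}]|$ under $f_j|_{J \gets u}$. By property~(b), $\Pr[g_j \neq f_j] \leq 2\epsilon$. Thus $g_j$ is within $3\epsilon$ of the original function.

\paragraph{Affine functions are unchanged}
Suppose that $f_j$ is affine. If it depends only on variables in $J$, then $\phi_{j,u}$ is the constant $f_j(x)$, so $g_j = f_j$. Otherwise, the observation gives $\Ex[f_j|_{J \gets u}] \in [\lambda,1-\lambda]$ for all $u$. Since $\epsilon < \lambda$, property~(b) shows that the $\phi_{j,u}$ are not all constant, so $f_j$ depends on a variable outside $J \cup K$. Then $\Ex[\phi_{j,u}] \in [\lambda,1-\lambda]$ for all $u$, and again $g_j = f_j$. Consequently \eqref{eq:parities} holds for $g$ as well.

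\paragraph{The tuple $g$ is a generalized polymorphism}
Fix $X \in P^n$. Let $w = g(X)$, and let $\phi_j = \phi_{j,u_j}$, where $u_j = x^{(j)}|_J$. A sample of $\mu^n$ agrees with $X$ on $J$ and with $Z$ on $K$ with probability at least $\lambda^M$. Conditioning on this event shows that $\phi$ is a $(\mu,\gamma)$-approximate generalized polymorphism of $P$, since $\delta' \leq \lambda^M \gamma$. The $\phi_j$ are $r$-resilient by property~(a). We have seen that $\Pr[\phi_j = w_j] \geq \epsilon$ for all $j$, and that $w$ satisfies all parity circuits. By \Cref{lem:counting}, $w \in P$.
\end{proof}

\subsection{Concluding the proof} \label{sec:conclusion}

\begin{proof}[Proof of \Cref{thm:main}]
We induct on $m$, the case $m = 0$ being vacuous. By \Cref{sec:rounding}, we may assume that some coordinate $j$ lies in a parity circuit of size $1$ or $2$. For small enough $\delta \leq \epsilon/2$, the inductive hypothesis gives a generalized polymorphism $(g_k)_{k \neq j}$ of $P|_{[m] \setminus \{j\}}$ with each $g_k$ within $\epsilon/2$ of $f_k$.

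If $w_j = c$ for all $w \in P$, let $g_j \equiv c$. If instead $w_j = w_k \oplus c$ for all $w \in P$, where $k \neq j$, let $g_j(x) = g_k(x_1 \oplus c,\dots,x_n \oplus c) \oplus c$. In both cases $g$ is a generalized polymorphism of $P$. Moreover, $g_j(x^{(j)}) \neq f_j(x^{(j)})$ only if $f(X) \notin P$ or, in the second case, $g_k(x^{(k)}) \neq f_k(x^{(k)})$. This has probability at most $\delta + \epsilon/2 \leq \epsilon$.
\end{proof}

\section{Linearity testing} \label{sec:linearity}

Our next goal is the linearity test for arbitrary distributions.

\thmblr*

We first analyze a test involving a single function, and then show that each $f_j$ passes it. Given $x,y \in \{0,1\}^n$ and $R \subseteq [n]$, let $x^R$ be the vector which agrees with $y$ on $R$ and with $x$ elsewhere.

\subsection{Diamond test} \label{sec:diamond}

\begin{lemma}[Diamond test] \label{lem:diamond}
Let $p \in (0,1)$, and let $x,y \sim \mu_p$ and a uniformly random $R \subseteq [n]$ be independent. If $h\colon \{0,1\}^n \to \{0,1\}$ satisfies
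\[
 \Pr[h(x) \oplus h(x^R) \oplus h(x^{R^c}) \oplus h(y) \neq 0] \leq \delta,
\]
then $\Pr_{\mu_p}[g \neq h] \leq 4\delta$ for some affine $g$.
\end{lemma}
\begin{proof}
All inner products and norms are taken with respect to $\mu_p$. For real functions $F,G$, write $(F \otimes G)(x,y) = F(x)G(y)$. Let $\Pi$ be the operator which averages a function of $(x,y)$ over all $2^n$ ways of swapping $x_i$ with $y_i$ in a subset of the coordinates. The swaps form a measure-preserving group, so $\Pi$ is an orthogonal projection. Define
\[
 T(F) = \|\Pi(F \otimes F)\|^2 = \Ex[F(x)F(y)F(x^R)F(x^{R^c})], \qquad \omega(F) = \max_U \langle F,U \rangle^2,
\]
where $U$ ranges over all products $\prod_i U_i(x_i)$ with $\|U_i\| = 1$. We claim that every real function $F$ satisfies
\begin{equation} \label{eq:product}
 2T(F) \leq \|F\|^4 + \omega(F) \|F\|^2.
\end{equation}

For $n = 0$ this is an equality. For $n \geq 1$, use the singular value decomposition to write $F = \alpha(x_1) G + \beta(x_1) H$, where $\alpha,\beta$ are orthonormal and $G,H$ are orthogonal functions of $x_2,\dots,x_n$. Then $\|F\|^2 = \|G\|^2 + \|H\|^2$ and $\omega(G),\omega(H) \leq \omega(F)$. With $\sigma = \frac12(\alpha \otimes \beta + \beta \otimes \alpha)$, we have
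\[
 \Pi(F \otimes F) = (\alpha \otimes \alpha) \, \Pi(G \otimes G) + (\beta \otimes \beta) \, \Pi(H \otimes H) + \sigma \, \Pi(G \otimes H + H \otimes G).
\]
The three terms are orthogonal. Since $\|\sigma\|^2 = 1/2$ and $G \perp H$, the last term has squared norm at most $\|G\|^2 \|H\|^2$. By induction,
\[
 2T(F) \leq 2T(G) + 2T(H) + 2\|G\|^2\|H\|^2 \leq (\|G\|^2 + \|H\|^2)^2 + \omega(F) (\|G\|^2 + \|H\|^2),
\]
which is \eqref{eq:product}.

Now take $F = (-1)^h$. Then $T(F) \geq 1 - 2\delta$, so $\omega(F) \geq 1 - 4\delta$. For the optimal $U$, the function $V = \langle F,U \rangle U$ satisfies $\|F - V\|^2 = 1 - \omega(F) \leq 4\delta$. Replacing each factor of $V$ by its sign, with the sign of $0$ taken to be $1$, gives a function $(-1)^g$ with $g$ affine. Wherever $g \neq h$ we have $FV \leq 0$, and so $(F - V)^2 \geq 1$. Hence $\Pr[g \neq h] \leq 4\delta$.
\end{proof}

\subsection{Arbitrary distributions} \label{sec:arbitrary}

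\begin{proof}[Proof of \Cref{thm:blr}]
By symmetry it suffices to consider $f_1$. Let $p = p_1$, $t = \lceil 1/\lambda \rceil$ and $q = 1/(2t)$.

\paragraph{Small squares}
Choose disjoint $A,B \subseteq [n]$ by placing each $i$ independently in $A$ with probability $q$, in $B$ with probability $q$, and otherwise in neither. We claim that for independent $x,y \sim \mu_p$,
\begin{equation} \label{eq:square}
 \Pr[f_1(x) \oplus f_1(x^A) \oplus f_1(x^B) \oplus f_1(x^{A \cup B}) \neq 0] \leq 4\delta.
\end{equation}

Fix $w \in P$. For $k = 2,3$, flipping coordinates $1$ and $k$ of $w$ gives another point of $P$. Let $\pi_k$ be the distribution on this point and $w$ whose first coordinate has mean $p$. As $2q \leq \lambda$, we can write $\mu = q\pi_2 + q\pi_3 + (1-2q)\pi_0$ for a distribution $\pi_0$ on $P$, whose first coordinate also has mean $p$.

Given $A,B$, sample two independent matrices $X,Y$, drawing the columns in $A$ from $\pi_2$, those in $B$ from $\pi_3$, and the rest from $\pi_0$. Their first rows $x,y$ are independent samples of $\mu_p$, even given $A,B$. Let $X^R$ be $X$ with the columns in $R$ taken from $Y$. Each of $X,X^A,X^B,X^{A \cup B}$ has distribution $\mu^n$, so with probability at least $1 - 4\delta$, the tuple $f$ maps all four into $P$. In that case, add the four parity equations. Replacing the columns in $B$ does not affect row $2$, and replacing the columns in $A$ does not affect rows $3,\dots,m$. So all terms cancel in pairs except those involving $f_1$, which proves \eqref{eq:square}.

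\paragraph{Tiling a large square}
Partition $[n]$ into $2t$ classes $A_1,\dots,A_t,B_1,\dots,B_t$, choosing the class of each $i$ uniformly and independently. For $0 \leq a,b \leq t$, let
\[
 z_{a,b} = x^{A_1 \cup \cdots \cup A_a \cup B_1 \cup \cdots \cup B_b}.
\]
For $1 \leq a,b \leq t$, the quadruple $(z_{a-1,b-1},z_{a,b-1},z_{a-1,b},z_{a,b})$ is distributed like the one in \eqref{eq:square}. So with probability at least $1 - 4t^2\delta$, the function $f_1$ sums to zero over each of these $t^2$ quadruples. Adding these equations leaves only the four corners of the grid:
\[
 f_1(x) \oplus f_1(x^R) \oplus f_1(x^{R^c}) \oplus f_1(y) = 0, \qquad \text{where } R = A_1 \cup \cdots \cup A_t.
\]
The set $R$ is uniformly random, so by \Cref{lem:diamond}, $f_1$ is within $16t^2\delta$ of an affine function.
\end{proof}

\section{Regularity lemma} \label{sec:regularity}

It remains to construct the representatives.

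\lemregularity*

\begin{proof}
Let $X \sim \mu^n$. We first construct a random pair $(K,Z)$ for a given $J$, and then choose $J$.

\paragraph{Choosing $K$ and $Z$}
Consider the following decision tree, which queries columns of $X$ outside $J$. At each node, $K$ is the set of columns queried so far and $Z = X|_K$. These determine $m2^{|J|}$ functions $\phi_{j,u}$. If all of them are $r$-resilient, stop. Otherwise, pick one which is not, together with a set $L$ witnessing this, and query the columns in $L$.

Each $\Ex[\phi_{j,u}]$ evolves as a martingale. Since no coordinate of $P$ is constant, in every round one of these martingales moves by more than $1/r$ with probability at least $\lambda^r$. Hence the quantity $\sum_{j,u} \Ex[\phi_{j,u}]^2$, which lies in $[0,m2^{|J|}]$, increases in expectation by at least $\lambda^r/r^2$ per round. The expected number of rounds is thus at most $D = m2^{|J|} r^2 \lambda^{-r}$.

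Truncate the tree after $\lceil 3D \rceil$ rounds. By Markov's inequality, a random leaf satisfies~(a) with probability at least $2/3$. Let $J^+$ consist of $J$ and all columns queried anywhere in the truncated tree. Each node has at most $2^{mr}$ children, so $|J^+|$ is bounded in terms of $|J|,r,m,\lambda$.

\paragraph{Choosing $J$}
Define the energy
\[
 e(J) = \sum_j \Ex\Bigl[\Ex\bigl[f_j(x^{(j)}) \bigm| X|_J\bigr]^2\Bigr] \in [0,m].
\]
Start with $J = \emptyset$, and replace $J$ by $J^+$ as long as $e(J^+) - e(J) > \epsilon^2/3$. This stops after at most $3m/\epsilon^2$ replacements, so the final $J^+$ has size at most some $M$ independent of $n$.

Let $u = x^{(j)}|_J$, which is independent of the leaf reached. The conditional expectation of $f_j(x^{(j)})$ given $X|_J$ is $\Ex[f_j|_{J \gets u}]$. Given the leaf as well, it is $\Ex[\phi_{j,u}]$. Both $X|_J$ and the leaf are determined by $X|_{J^+}$, so the Pythagorean theorem gives
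\[
 \Ex_{\text{leaf}} \sum_j \Ex_{u \sim \mu_{p_j}} \bigl(\Ex[\phi_{j,u}] - \Ex[f_j|_{J \gets u}]\bigr)^2 \leq e(J^+) - e(J) \leq \epsilon^2/3.
\]
With probability at least $2/3$ the sum is at most $\epsilon^2$, and then (b) holds by Cauchy--Schwarz. Some leaf therefore satisfies both (a) and~(b), and $J \cup K \subseteq J^+$ has size at most $M$.
\end{proof}

\section{Open questions} \label{sec:open}

Three questions raised in~\cite{AF} are not settled by our proof. We indicate where it stops in each case.
\begin{enumerate}
\item Can $\delta$ be taken polynomial in $\epsilon$?

The parameters in \Cref{thm:hitting,thm:blr} and \Cref{lem:counting} are all polynomial. The only larger loss is the factor $\lambda^M$, where $M$ comes from \Cref{lem:regularity}.

\item Does \Cref{thm:main} hold over every finite alphabet?

\Cref{lem:dichotomy} is specific to bits. Over $\mathbb{Z}_3$, the predicate $a + b + c \neq 0$ has full proper projections, yet it is not a linear equation, and no coordinate can be varied freely while the others are fixed.

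\item Can one guarantee that $g_i = g_j$ whenever $f_i = f_j$ and $p_i = p_j$?

Our rounding treats two such functions differently only because the rows $z^{(i)}$ and $z^{(j)}$ of $Z$ may differ.
\end{enumerate}

\end{document}
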